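\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
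\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{When is a measure-valued solution of the isentropic Euler system a limit of entropy solutions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallenm\"uller and Wiedemann gave sufficient conditions for a measure-valued solution of the monoatomic gas equations to be generated by weak solutions, but their method does not reach the local energy inequality. We give a necessary and sufficient condition for generation by solutions that satisfy this inequality. For a monoatomic gas in any dimension $d\geq2$, a Young measure with bounded density and velocity is generated by uniformly bounded entropy solutions if and only if it is a measure-valued entropy solution and satisfies a Jensen inequality involving the energy flux. Vacuum is allowed, and the generating solutions can be chosen H\"older continuous. Away from vacuum the characterization holds for every adiabatic exponent $\gamma>1$, with generating velocities bounded in $L^q$ for all finite $q$. It follows that bounded vanishing viscosity limits are limits of entropy solutions. We also show that a convex combination of Dirac measures at two entropy solutions without vacuum is such a limit exactly when the two densities agree.
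\end{abstract}

\section{Introduction}

This paper concerns the oscillations that can occur in sequences of solutions of the isentropic Euler system
\begin{equation}\label{eq:euler}
\begin{aligned}
\partial_t\rho+\diverg_xm&=0,\\
\partial_tm+\diverg_x\Big(\frac{m\otimes m}{\rho}\Big)+\nabla_x\rho^\gamma&=0
\end{aligned}
\end{equation}
on $\Omega=(0,T)\times\T^d$, where $d\geq2$ and $\gamma>1$. Here $\rho$ is the density, $m$ the momentum and $u=m/\rho$ the velocity. A weak solution is an \emph{entropy solution} if it satisfies the local energy inequality
\begin{equation}\label{eq:lei}
\partial_te+\diverg_x\big((e+\rho^\gamma)u\big)\leq0,\qquad e=e(\rho,m)=\frac{|m|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}.
\end{equation}

Limits of oscillating solutions are described by measure-valued solutions \cite{DM87,N93}. For incompressible flow, Sz\'ekelyhidi and Wiedemann \cite{SW12} proved that every measure-valued solution is generated by weak solutions. This fails for \eqref{eq:euler}: Chiodaroli, Feireisl, Kreml and Wiedemann \cite{CFKW17} found counterexamples and a necessary condition in the form of a Jensen inequality, see also \cite{GW20}. Sufficient conditions were obtained by Gallenm\"uller and Wiedemann \cite[Theorems 1.1 and 1.2]{GW21} for the monoatomic exponent $\gamma=1+\frac2d$. They assume a positive lower bound on the density, a Jensen inequality for a truncated quasiconvex envelope, and a $W^{2,\infty}$ potential for the barycenter up to a continuous function. To obtain generating solutions whose \emph{total} energy does not exceed its initial value, they further assume that $e$ is constant on the support of each $\nu_{(t,x)}$, with a value depending continuously on $(t,x)$. They point out that \eqref{eq:lei} is not covered by their approach.

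We determine which measures are generated by entropy solutions. To state the result, we write \eqref{eq:euler} and \eqref{eq:lei} in terms of the lift
\[
\Theta(\rho,m)=\Big(\rho,\ m,\ \frac{m\otimes m}{\rho}+\rho^\gamma\I,\ e,\ (e+\rho^\gamma)\frac m\rho\Big),\qquad\Theta(0,0)=0,
\]
and the linear operator
\[
\A(\rho,m,S,E,F)=\big(\partial_t\rho+\diverg_xm,\ \partial_tm+\diverg_xS,\ \partial_tE+\diverg_xF\big).
\]
Let $V$ be the space of all $(\rho,m,S,E,F)$ with $S$ symmetric. If $\gamma=1+\frac2d$, then $E=\frac12\tr S$ on the range of $\Theta$, and we include this linear relation in the definition of $V$. The $\A$-quasiconvex envelope of $f\in C(V)$ is
\[
Q_\A f(z)=\inf\Big\{\int_{\T^{d+1}}f(z+w):\ w\in C^\infty(\T^{d+1},V),\ \A w=0,\ \int_{\T^{d+1}}w=0\Big\}.
\]
We consider Young measures $\nu$ on $\Omega$ that are supported in a set
\[
K_{\eta,M}=\{(\rho,m):\ \eta\leq\rho\leq M,\ |m|\leq M\rho\},\qquad0\leq\eta\leq1\leq M,
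\]
and write $\tilde\nu$ for the push-forward of $\nu$ under $\Theta$. A sequence $(\rho_j,m_j)$ generates $\nu$ \emph{without concentrations} if $\Theta(\rho_j,m_j)$ is equi-integrable and generates $\tilde\nu$. Every generating sequence with uniformly bounded density and velocity has this property. The remaining terminology is recalled in Sections~\ref{sect:prelim} and~\ref{sect:solutions}.

\begin{theo}\label{theo:mono}
Let $\gamma=1+\frac2d$, and let $\nu$ be a Young measure on $\Omega$ supported in $K_{\eta,M}$, where $\eta\geq0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\nu$ is generated without concentrations by entropy solutions.
\item[(ii)] $\nu$ is a measure-valued entropy solution, and for a.e.\ $(t,x)\in\Omega$ and all $f\in C(V)$ of at most linear growth,
\begin{equation}\label{eq:jensen}
\langle\tilde\nu_{(t,x)},f\rangle\geq Q_\A f\big(\langle\tilde\nu_{(t,x)},\operatorname{id}\rangle\big).
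\end{equation}
\item[(iii)] $\nu$ is generated by entropy solutions $(\rho_j,m_j)\in C^\infty(\overline\Omega)\times C^\alpha(\overline\Omega)$ with $\rho_j>0$, $\frac\eta2\leq\rho_j\leq2M$ and
\begin{equation}\label{eq:uniform}
|m_j|\leq L\rho_j\quad\text{on }\overline\Omega.
\end{equation}
\end{enumerate}
Here $\alpha>0$ depends only on $d$, and $L$ only on $d$ and $M$.
\end{theo}

Thus the sufficient condition is also necessary, and the uniform bound on the generating sequence is a conclusion. No truncated envelope, potential for the barycenter or lower density bound is assumed. The second result covers all adiabatic exponents.

\begin{theo}\label{theo:general}
Let $\gamma>1$ be arbitrary and $\eta>0$. Then Theorem~\ref{theo:mono} holds with \eqref{eq:uniform} replaced by
\begin{equation}\label{eq:almost}
\big\|(|m_j|/\rho_j-L)_+\big\|_{L^q(\Omega)}\to0\quad\text{for every }q<\infty,
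\end{equation}
where $L$ depends only on $d$, $\gamma$ and $M$.
\end{theo}

Initial data are recovered without any assumption on the distribution or the continuity of the energy.

\begin{theo}\label{theo:data}
In the setting of either theorem, suppose that $\nu$ satisfies (ii) and has initial data $(\rho_0,m_0)$. Then the sequence in (iii) can be chosen such that $(\rho_j,m_j)(0,\cdot)\rightharpoonup(\rho_0,m_0)$ in $L^2(\T^d)$. If $\nu$ is admissible, this convergence is strong.
\end{theo}

Condition (ii) also holds for limits of viscous flows, which gives the following.

\begin{cor}\label{cor:viscosity}
Let $\nu$ be generated by a vanishing viscosity sequence with values in $K_{\eta,M}$, where $\eta>0$ unless $\gamma=1+\frac2d$. Then $\nu$ is generated by H\"older continuous entropy solutions of \eqref{eq:euler} as in Theorem~\ref{theo:mono} or Theorem~\ref{theo:general}, respectively.
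\end{cor}

\begin{rem}
The energy flux cannot be left out of \eqref{eq:jensen}. Example~\ref{ex:shock} gives a measure-valued entropy solution that is generated by uniformly bounded weak solutions of constant total energy and yet violates \eqref{eq:jensen}. It also shows that equi-integrability in (i) cannot be weakened to boundedness in $L^1$.
\end{rem}

The main work is to show that (ii) implies (iii), which takes three steps. First, the theorem of Fonseca and M\"uller \cite{FM99} and a truncation yield smooth solutions of the linear system that generate $\tilde\nu$ and stay uniformly close to the convex hull of $\Theta(K_{\eta,M})$. Truncations of this kind go back to Zhang \cite{Z92} and M\"uller \cite{M99}. The version from \cite{G20} used in \cite{GW21} needs bounds on a potential. We avoid these by working on a Whitney decomposition of a superlevel set of a maximal function, as is done for $L^\infty$-truncation in \cite{S21,BGS21}.

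The second step is needed only for $\gamma\neq1+\frac2d$. The energy is then a nonlinear function of $\rho$ and $S$, and the truncation destroys this relation on a small set. We spread the defect in space by means of the energy flux. This is possible only if the defect has small mean on every time slice, locally and at the relevant scale, which we arrange by shifting small pieces of the flow in time by different amounts.

The third step is a Nash-type iteration \cite{N54}. It uses locally frozen phase speeds, with different frequencies on overlapping patches, as in De Lellis and Sz\'ekelyhidi \cite{DLS13}. The error in the energy flux is cancelled by cubic moments, as in Isett \cite{I22} and De Lellis and Kwon \cite{DLK22}. Giri and Kwon \cite{GK22} constructed entropy solutions of \eqref{eq:euler} of class $C^{1/7-}$ for $d=3$. Our exponent is much smaller, but the scheme starts from any strict subsolution in any dimension $d\geq2$, and it gives the pointwise velocity estimate on which \eqref{eq:uniform} rests.

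The energy flux was made an unknown of the differential inclusion by Gebhard and Kolumb\'an \cite{GeK22} and, for compressible flow, by Markfelder \cite{Ma24}. Boutros and Markfelder \cite{BM26} recently used subsolutions built from measure-valued solutions to prove that data with infinitely many global entropy solutions are dense, for $d\in\{2,3\}$ and $\gamma\leq1+\frac2d$. These works do not characterize the Young measures that entropy solutions generate.

Section~\ref{sect:prelim} collects facts on differential operators, and Section~\ref{sect:truncation} contains the truncation. The notions of solution are defined in Section~\ref{sect:solutions}. The generating sequences are constructed in Section~\ref{sect:proof}. Section~\ref{sect:dirac} treats measures with two atoms, and Section~\ref{sect:necessary} proves necessity and lists what remains open.

\section{Preliminaries}\label{sect:prelim}

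\subsection{Notation}

We set $n=d+1$, $\T^d=\R^d/\Z^d$, $X=\R\times\T^d$ and $\Omega_0=(0,T)\times(0,1)^d$. Points of space-time are $y=(t,x)$ and frequencies are $\zeta=(\tau,\xi)$. We write $z=(\rho,m,S,E,F)=(U,H)$, where $H=(E,F)$ and $U=(\rho,m,S)$ is regarded as a symmetric $n\times n$ matrix. Then $\A z=(\Div U,\Div H)$, with $\Div$ the space-time divergence. By $\omega_s$ we denote a standard mollifier supported in the ball $B_s\subset\R^n$.

A sequence $(w_j)$ generates the Young measure $\mu$ if $f(w_j)\overset*\rightharpoonup\langle\mu,f\rangle$ in $L^\infty$ for all $f\in C_0$. This convergence is metrizable, so we may pass to diagonal sequences. It is unaffected by perturbations tending to zero in measure. Moreover $f(w_j)\rightharpoonup\langle\mu,f\rangle$ in $L^1$ whenever $f$ is continuous and $(f(w_j))$ is equi-integrable; see \cite[Section 2]{FM99}.

\subsection{Homogeneous Differential Operators}

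The symbol of $\A$ is $\mathbb A(\zeta)z=(\tau\rho+\xi\cdot m,\ \tau m+S\xi,\ \tau E+\xi\cdot F)$. It maps $V$ onto $\R^{d+2}$ for every $\zeta\neq0$. This is clear if $\xi=0$, and otherwise one solves successively for $m$, $S$ and $F$. Thus $\A$ has constant rank, and the following case of \cite[Theorem 4.1]{FM99}, with $p=1$, applies.

\begin{theo}[Fonseca--M\"uller]\label{theo:FM}
Let $\mu$ be a Young measure on an open box $O\subset\R^n$ that is supported in a compact subset of $V$ and has barycenter zero. Then $\mu$ is generated by an equi-integrable sequence of $\A$-free fields on $O$ if and only if $\langle\mu_y,f\rangle\geq Q_\A f(0)$ for a.e.\ $y$ and all $f\in C(V)$ of at most linear growth.
\end{theo}

For the measure obtained by translating $\tilde\nu$ to barycenter zero, this condition is exactly \eqref{eq:jensen}.

Let $\cL$ be a homogeneous first order operator with constant coefficients, values in $\R^N$ and symbol $\mathbb L$. Following the algebraic construction of potentials by Rai\c{t}\u{a} \cite{R19}, put
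\begin{equation}\label{eq:potential}
P=\det(\mathbb L\mathbb L^{\mathrm t}),\qquad\mathbb G=\mathbb L^{\mathrm t}\operatorname{adj}(\mathbb L\mathbb L^{\mathrm t}),\qquad\mathbb B=P\operatorname{Id}-\mathbb G\mathbb L,\qquad\B=\mathbb B(\partial).
\end{equation}
The polynomials $P$ and $\mathbb B$ are homogeneous of degree $l=2N$, and $\cL\B=0$. If $\mathbb L(\zeta)$ is onto, then $P(\zeta)>0$ and $\mathbb B(\zeta)/P(\zeta)$ is the orthogonal projection onto $\ker\mathbb L(\zeta)$.

Until the end of Section~\ref{sect:truncation}, $\cL$ is either $\A$ on $V$ or $\Div$ on symmetric matrices. In both cases $P(\partial)$ is elliptic. By \cite[Theorem 7.1.20]{H83} it has a fundamental solution $k^0+k^1\log|y|$, where $k^0$ is smooth away from $0$, $k^1$ is a polynomial, and both are homogeneous of degree $l-n$. Cutting it off, we obtain $k\in W^{l-1,1}(\R^n)$ and $\phi\in C_c^\infty(B_1)$ with $\supp k\subset B_1$ and $P(\partial)k=\delta_0-\phi$. The rescalings $k_s=s^{l-n}k(\cdot/s)$ and $\phi_s=s^{-n}\phi(\cdot/s)$ satisfy
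\begin{equation}\label{eq:kernel}
P(\partial)k_s=\delta_0-\phi_s,\qquad\|\nabla^{l-i}k_s\|_{L^1}\leq Cs^i\quad(1\leq i\leq l).
\end{equation}
For smooth $\psi$ and $w\in L^1_{\mathrm{loc}}$ it follows that
\begin{equation}\label{eq:cutoff}
\B(\psi\,k_s*w)=\psi\big(w-\phi_s*w-\mathbb G(\partial)k_s*\cL w\big)+[\B,\psi](k_s*w),
\end{equation}
and the commutator obeys $|[\B,\psi]g|\leq C\sum_{i=1}^l|\nabla^i\psi||\nabla^{l-i}g|$. The next lemma combines a standard cut-off argument with Murat's observation \cite{Mu81} that bounded measures are compact error terms.

\begin{lem}\label{lem:cutoff}
Let $O\subset\R^n$ be open, $\psi\in C_c^\infty(O)$ and $w_j\rightharpoonup0$ in $L^1(O,V)$. Suppose $\A w_j=\mu_j+\Div r_j$, where $(\mu_j)$ is a locally bounded sequence of measures and $r_j\to0$ in $L^2_{\mathrm{loc}}$. Then there are $\A$-free fields $w_j'\in L^1(\R^n,V)$, supported in $\supp\psi$, with $\|w_j'-\psi w_j\|_{L^1}\to0$.
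\end{lem}

\begin{proof}
Fix $s<\dist(\supp\psi,\partial O)$ and set $w_j'=\B(\psi\,k_s*w_j)$. The measures $\mu_j$ tend to zero as distributions, hence locally weakly*. Convolution with a compactly supported $L^1$ kernel turns this convergence, and that of $w_j$, into convergence in $L^1_{\mathrm{loc}}$. Convolution with $\nabla^lk_s$ is bounded on $L^2$, since $|\zeta|^l|\hat k_s(\zeta)|$ is bounded by \eqref{eq:kernel}. So every term on the right of \eqref{eq:cutoff} except $\psi w_j$ tends to zero in $L^1$.
\end{proof}

Letting $\psi\uparrow1$ along a diagonal sequence, we see that the generating fields in Theorem~\ref{theo:FM} can be taken with compact support in $O$. For $O=\Omega_0$ we may then regard them as $\A$-free fields on $X$.

\section{A truncation theorem in the spirit of M\"uller and Zhang}\label{sect:truncation}

In this section and in Proposition~\ref{prop:steptwo}, a \emph{cube} $Q$ of side $r_Q$ is the image of an axis-parallel cube of side $r_Q$ under the shear $(t,x)\mapsto(t-x_1,x)$. The shear ensures that no face lies in a time slice. It preserves $\Z^n$, so dyadic cubes of side at most $1$ are well defined in $X$. We write $aQ$ for the concentric dilate of $Q$.

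Let $0\leq f\in L^1(X)$ and $\lambda>0$. Let $G$ be the closed set of points that lie in no open cube of side at most $1$ on which the mean of $f$ exceeds $\lambda$. By the maximal inequality,
\[
|X\setminus G|\leq C\lambda^{-1}\|f\|_{L^1}.
\]
We assume that this number is small, and fix a small dyadic number $r_0$. Consider all dyadic cubes of side $r_0$, together with all larger dyadic cubes $Q$ for which $20Q\cap G=\emptyset$. The maximal ones form a tiling $\mathcal W=\mathcal W(f,\lambda,r_0)$ of $X$. We call $Q\in\mathcal W$ \emph{small} if $r_Q=r_0$ and \emph{large} otherwise. By maximality $41Q$ meets $G$ for every $Q\in\mathcal W$. This gives the usual properties:
\begin{itemize}
\item[(W1)] $\int_{10Q}f\leq C\lambda r_Q^n$ for all $Q\in\mathcal W$.
\item[(W2)] If $Q$ is large, then $20Q\subset X\setminus G$. In particular $r_Q^n\leq|X\setminus G|$.
\item[(W3)] If $10Q$ meets $10Q'$, then $r_Q\leq4r_{Q'}$. In particular the cubes $10Q$ have bounded overlap.
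\end{itemize}
Given a power of two $\Gamma\geq1$, we divide each $Q\in\mathcal W$ into $\Gamma^n$ congruent cubes $q$, called \emph{cells}. For $0<\eps<\frac1{100}$ we choose a smooth partition of unity $(\psi_q)$ with
\[
\psi_q\geq0,\qquad\supp\psi_q\subset(1+\eps)q,\qquad|\nabla^i\psi_q|\leq C(\eps r_q)^{-i}\quad(i\leq l+1).
\]
Then $\psi_q=1$ on $(1-4\eps)q$. We abbreviate $k_q=k_{\eps^2r_q}$ and $\phi_q=\phi_{\eps^2r_q}$.

\begin{lem}\label{lem:glue}
Let $w\in L^1_{\mathrm{loc}}$ be $\cL$-free, and for each cell let $w_q$ be smooth and $\cL$-free on $2q$. Assume $|w_q|\leq A$ and $|w|\leq A+g$, where $g\geq0$ and $\int_{2q}g\leq\lambda'r_q^n$ for all $q$. Then
\[
\tilde w=w+\B\sum_q\psi_q\,k_q*(w_q-w)
\]
is smooth and $\cL$-free, and
\begin{equation}\label{eq:glue}
\Big|\tilde w-\sum_q\psi_qw_q\Big|\leq\sum_q\psi_q|\phi_q*(w_q-w)|+CA\eps+C_\eps\lambda'.
\end{equation}
If $g=0$ and $|\nabla w_q|\leq A'/r_q$ for all $q$, then $|\nabla\tilde w|\leq C_\eps(A+A')/r_q$ on $q$.
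\end{lem}

\begin{proof}
Fix a cell $q_0$. By \eqref{eq:cutoff} and $\sum_q[\B,\psi_q]=0$, we have near $q_0$
\[
\tilde w=\sum_q\psi_qw_q-\sum_q\psi_q\,\phi_q*(w_q-w)+\sum_q[\B,\psi_q]\big(k_q*w_q-(k_q-k_{q_0})*w\big).
\]
Only boundedly many cells contribute, and for these $r_q/r_{q_0}$ takes one of five values. The kernel $k_q-k_{q_0}$ is smooth by elliptic regularity, because $P(\partial)(k_q-k_{q_0})=\phi_{q_0}-\phi_q$. Hence $\tilde w$ is smooth.

Split $w$ into a part bounded by $A$ and a part bounded by $g$. By \eqref{eq:kernel}, the first part and $w_q$ contribute at most $CA\sum_{i=1}^l(\eps r_q)^{-i}(\eps^2r_q)^i\leq CA\eps$ to the last sum. The second part contributes at most $C_\eps\lambda'$, since scaling gives $|\nabla^{l-i}(k_q-k_{q_0})|\leq C_\eps r_q^{i-n}$. This proves \eqref{eq:glue}. For the gradient bound, differentiate the formula and let the derivative fall on $\psi_q$, $w_q$, $\phi_q$ or $k_q-k_{q_0}$.
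\end{proof}

\begin{theo}\label{theo:truncation}
Let $\cC\subset V$ be compact and convex, and let $b\colon X\to\cC$ be uniformly continuous. Let $w_j\in L^1(X,V)$ be $\A$-free and supported in a fixed compact set, with $\dist(b+w_j,\cC)\to0$ in $L^1(X)$. Then there are smooth $\A$-free fields $\tilde w_j\colon X\to V$, supported in a fixed compact set, such that
\[
\sup_X\dist(b+\tilde w_j,\cC)\to0\qquad\text{and}\qquad\tilde w_j-w_j\to0\text{ in measure}.
\]
\end{theo}

\begin{proof}
Fix $\eps$, and write $w=w_j$ and $f=\dist(b+w,\cC)$, so that $|w|\leq\operatorname{diam}\cC+f$. Apply Lemma~\ref{lem:glue} on $\mathcal W(f,\lambda,r_0)$ with $\Gamma=1$ and $w_Q=\omega_{\eps^3r_Q}*w$. By (W1) and the convexity of $\cC$, we have on $2Q$
\[
\dist(b+w_Q,\cC)\leq C_\eps\lambda+\operatorname{osc}_{3Q}b.
\]
The kernel $\phi_Q*\omega_{\eps^3r_Q}-\phi_Q$ has $L^1$ norm at most $C\eps$ and is bounded by $C_\eps r_Q^{-n}$. Hence $|\phi_Q*(w_Q-w)|\leq C\eps+C_\eps\lambda$ on $2Q$. Choose $\lambda=\lambda(\eps)$ so that all terms $C_\eps\lambda$ are at most $\eps$. Then $|\tilde w-\sum\psi_Qw_Q|\leq C\eps$.

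For $j$ large and $r_0$ small, we have $|X\setminus G|\leq\eps$ and, by (W2), $\operatorname{osc}_{3Q}b\leq\eps$ for all $Q$. Thus $\dist(b+\tilde w,\cC)\leq C\eps$ everywhere. On $G$ only small cubes contribute, so there $\sum\psi_Qw_Q=\omega_{\eps^3r_0}*w$. For $r_0$ small, depending on $j$, it follows that $|\tilde w-w|\leq C\eps$ outside a set of measure $2\eps$. Now let $\eps\to0$ slowly as $j\to\infty$.
\end{proof}

\section{Entropy Solutions and Measure-Valued Solutions}\label{sect:solutions}

A locally integrable field $z=(U,H)$ is a \emph{relaxed solution} if
\[
\Div U=0,\qquad\Div H\leq0
\]
in the sense of distributions. An \emph{entropy solution} is a pair $(\rho,m)$, with $\rho\geq0$ and $m=0$ where $\rho=0$, such that $\Theta(\rho,m)\in L^1(\Omega)$ is a relaxed solution in $\Omega$. A Young measure $\nu$ supported in $K_{\eta,M}$ is a \emph{measure-valued entropy solution} if
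\[
\bar z=(\bar U,\bar H)=\langle\nu,\Theta\rangle
\]
is a relaxed solution in $\Omega$. Note that $\Theta$ is continuous on $K_{0,M}$.

We say that $\nu$ has \emph{initial data} $(\rho_0,m_0)\in L^\infty(\T^d)$ if
\begin{equation}\label{eq:data}
\int_\Omega\bar U\,\nabla_{t,x}\psi\dd y+\int_{\T^d}(\rho_0,m_0)\,\psi(0,x)\dd x=0\qquad\text{for all }\psi\in C_c^\infty([0,T)\times\T^d).
\end{equation}
The data are then weak limits of time averages of $\langle\nu,\operatorname{id}\rangle$, so they take values in the convex set $K_{\eta,M}$. As in \cite{GW21}, $\nu$ is \emph{admissible} if $\int\langle\nu_{(t,x)},e\rangle\dd x\leq\int e(\rho_0,m_0)\dd x$ for a.e.\ $t$. The solutions in Theorem~\ref{theo:mono}(iii) are continuous up to $t=0$. They therefore satisfy \eqref{eq:lei} including the initial term, and in particular are admissible.

A \emph{vanishing viscosity sequence with values in $K_{\eta,M}$} consists of pairs $(\rho_j,\rho_ju_j)$ with $\eta\leq\rho_j\leq M$, $|u_j|\leq M$ and $\nabla_xu_j\in L^2(\Omega)$. They are required to solve \eqref{eq:euler} with $\mu_j\diverg_x\mathbb S_j$ on the right of the momentum equation, and to satisfy
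\begin{equation}\label{eq:viscous}
\partial_te_j+\diverg_x\big((e_j+\rho_j^\gamma)u_j-\mu_j\mathbb S_ju_j\big)\leq-\mu_j\mathbb S_j:\nabla_xu_j.
\end{equation}
Here $\mu_j\downarrow0$ and $\mathbb S_j=\mathbb S(\nabla_xu_j)$ is the Newtonian stress, which is symmetric and obeys $|\mathbb S_j|^2\leq C\,\mathbb S_j:\nabla_xu_j$. Classical solutions satisfy \eqref{eq:viscous} with equality.

To measure how far a state is from the range of $\Theta$, put
\[
c_\gamma=\frac1{\gamma-1}-\frac d2,\qquad\cE(U)=\frac12\tr S+c_\gamma|\rho|^\gamma,\qquad h(z)=E-\cE(U).
\]
For $\rho>0$, put also
\[
u=\frac m\rho,\qquad R=S-\rho u\otimes u-\rho^\gamma\I,\qquad\varphi=F-\Big(e(\rho,m)+\rho^\gamma+\frac12\tr R\Big)u-Ru.
\]
Then $z=\Theta(\rho,m)$ if and only if $h$, $R$ and $\varphi$ vanish. The monoatomic case is $c_\gamma=0$, and then $h=0$ on $V$. We call $z$ \emph{strict} if $\rho>0$, $h(z)=0$ and $R$ is positive definite. A smooth relaxed solution with strict values is a \emph{strict subsolution}. For $\rho>0$ and $R>0$ we define
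\[
\cV(z)=\Big(\frac{\tr R}\rho\Big)^{1/2}+\Big(\frac{\varphi\cdot R^{-1}\varphi}{\tr R}\Big)^{1/2}.
\]
This quantity will bound the velocity oscillations needed to remove $R$ and $\varphi$.

From now on $\cC$ is the convex hull of $\Theta(K_{\eta,M})$, and $\cC^U$ is its projection to the $U$-variables. We set $z_*=(0,0,\I,\frac d2,0)$ and note that adding a multiple of $z_*$ does not change $h$.

\begin{lem}\label{lem:hull}
If $z\in\cC$ and $\rho\geq\delta>0$, then $|u|\leq M$, $R\geq0$ and $\cV(z+\delta z_*)\leq L_0$, where $L_0$ depends only on $d$, $\gamma$ and $M$.
\end{lem}

\begin{proof}
Write $z=\langle\Theta(\rho',\rho'u')\rangle$ as a finite average with $\rho',|u'|\leq M$. Then $|u|\leq M$. Put $w=u'-u$ and $\pi=\langle\rho'^\gamma\rangle-\rho^\gamma\in[0,M^{\gamma-1}\rho]$. Since $\langle\rho'w\rangle=0$, expanding gives
\[
R=\langle\rho'w\otimes w\rangle+\pi\I,\qquad
\varphi=\frac12\langle\rho'|w|^2w\rangle+\frac\gamma{\gamma-1}\big\langle\rho'(\rho'^{\gamma-1}-\rho^{\gamma-1})w\big\rangle+c_\gamma\pi u.
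\]
In particular $0\leq R\leq C\rho\I$. For $a,b\geq0$ we have
\[
a(a^{\gamma-1}-b^{\gamma-1})^2\leq C\max(a,b)^{\gamma-1}\big(a^\gamma-b^\gamma-\gamma b^{\gamma-1}(a-b)\big).
\]
Indeed, both sides have the same homogeneity, and on $\max(a,b)=1$ the right side vanishes only at $a=b$, and there to exactly second order. Hence $\langle\rho'(\rho'^{\gamma-1}-\rho^{\gamma-1})^2\rangle\leq C\pi$. The Cauchy--Schwarz inequality now yields
\[
(\varphi\cdot\xi)^2\leq C(\tr R)\,\xi\cdot R\xi\qquad\text{for all }\xi\in\R^d.
\]
Adding $\delta z_*$ replaces $R$ by $R+\delta\I$ and $\varphi$ by $\varphi-(1+\frac d2)\delta u$. This preserves both estimates, with larger constants. For the new state, choose $\xi=R^{-1}\varphi$.
\end{proof}

\section{Proof of the main results}\label{sect:proof}

Statement (iii) implies (i) in both theorems, and Theorem~\ref{theo:necessary} below shows that (i) implies (ii). In this section we assume (ii), with $\eta>0$ if $c_\gamma\neq0$, and we prove (iii) and Theorem~\ref{theo:data}.

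\begin{prop}\label{prop:stepone}
For every compact interval $I\subset(0,T)$ there are smooth relaxed solutions $z_j\colon I\times\T^d\to V$ that generate $\tilde\nu$ on $I\times\T^d$ and satisfy $\sup\dist(z_j,\cC)\to0$.
\end{prop}

\begin{proof}
Extend $\bar z$ to $X$ by a constant in $\cC$, and fix $\eps>0$. For small $s$, the field $b=\omega_s*\bar z\colon X\to\cC$ is a relaxed solution on $I\times\T^d$, and $|b-\bar z|\leq\eps$ outside a set $N$ of measure at most $\eps$. For $y\in\Omega\setminus N$ let $\mu_y$ be the translate of $\tilde\nu_y$ by $-\bar z(y)$, and let $\mu_y=\delta_0$ for $y\in N$.

By Theorem~\ref{theo:FM} and Lemma~\ref{lem:cutoff}, $\mu$ is generated by equi-integrable $\A$-free fields $w_j$ on $X$ supported in $\Omega$. The distance of $b+w_j$ to the closed $\eps$-neighborhood of $\cC$ tends to zero in $L^1(X)$. Apply Theorem~\ref{theo:truncation} to this neighborhood. The fields $b+\tilde w_j$ are smooth relaxed solutions on $I\times\T^d$, and for large $j$ they lie within $2\eps$ of $\cC$. They generate the translate of $\mu$ by $b$, which tends to $\tilde\nu$ as $\eps\to0$. A diagonal sequence has the required properties.
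\end{proof}

If $c_\gamma\neq0$, these fields satisfy $h(z_j)\to0$ only in $L^1$. The next two results restore the relation $h=0$. They are not needed for Theorem~\ref{theo:mono}.

\begin{prop}\label{prop:steptwo}
Let $c_\gamma\neq0$, let $z_j$ be as in Proposition~\ref{prop:stepone}, and let $I'$ be a compact interval in the interior of $I$. For every small $\eps>0$ and all large $j$ there are smooth relaxed solutions $z_j'$ on $I'\times\T^d$ with
\[
\dist(U_j',\cC^U)\leq C\eps,\qquad|h(z_j')|\leq C\eps,\qquad|F_j'|\leq C_\eps,\qquad\lim_{j\to\infty}|\{z_j'\neq z_j\}|=0.
\]
Here $C$ depends only on $d,\gamma,M$, and $C_\eps$ only on these and $\eps$.
\end{prop}

\begin{proof}
We use the kernels belonging to $\cL=\Div$. Let $q_*$ be the unit cube, write $q(t)=\{x:(t,x)\in q\}$ for time slices, and put $s=\eps^3$.

\medskip\noindent\textbf{Step 1: A finite list of fields.}
Let $\mathcal F$ be the set of smooth symmetric matrix fields $W$ on $\overline{3q_*}$ with $\Div W=0$ and $\dist(W,\cC^U)\leq\eps$. To $W\in\mathcal F$ we associate the two functions
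\begin{equation}\label{eq:observables}
(\phi_{\eps^2}*W)\big|_{2q_*}\qquad\text{and}\qquad t\mapsto\frac1s\int_0^s\int_{q_*(t)}\cE(W)(t+\sigma,x)\dd x\dd\sigma.
\end{equation}
They are bounded and Lipschitz, uniformly in $W$. By the Arzel\`a--Ascoli theorem there is a finite set $\mathcal F_0\subset\mathcal F$ containing, for each $W\in\mathcal F$, a \emph{representative} whose functions \eqref{eq:observables} are uniformly within $\eps$ of those of $W$. Let $A'\geq1$ bound the gradients of the elements of $\mathcal F_0$. Choose an integer $J\geq A'/\eps$ and a power of two $\Gamma\geq J\,\#\mathcal F_0/\eps$, and set $\lambda=\eps s/\Gamma$. None of these choices depends on $j$.

Write $z=z_j$ with $j$ large, and let $f=|h(z)|$ on $I\times\T^d$ and $f=0$ elsewhere. Choose $r_0\leq1/j$ with $r_0\|\nabla z\|_{L^\infty}\leq\eps$. We use the tiling $\mathcal W(f,\lambda,r_0)$ with $\Gamma^n$ cells per cube, and set $\Psi_Q=\sum_{q\subset Q}\psi_q$. As $j\to\infty$, we have $\|f\|_{L^1}\to0$, so $|X\setminus G|$ and $\sup r_Q$ tend to zero. All operations below are local, and hence only cubes well inside $I\times\T^d$ matter. By (W1) and the choice of $r_0$,
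\begin{equation}\label{eq:smallcubes}
|h(z)|\leq C\eps\quad\text{on }2Q\text{ if }Q\text{ is small}.
\end{equation}

\medskip\noindent\textbf{Step 2: Time shifts.}
Let $Q$ be large. For each cell $q\subset Q$, rescale $U|_{3q}$ to $3q_*$, take a representative, and scale it back to a field $W_q$ on $3q$. Two cells of $Q$ are \emph{on the same level} if they differ by a translation in $x$. A level contains at most $\Gamma^d$ cells, and a time slice meets the interiors of cells from at most two levels.

Group the cells having the same level and the same representative into blocks of $J$ cells. At most $J\,\#\mathcal F_0\leq\eps\Gamma^d$ cells are left over on each level. To the cells of a block we assign the $J$ different shifts $\sigma_q=s/J,2s/J,\dots,s$, and to leftover cells we assign $\sigma_q=0$. Define
\[
U_q(t,x)=W_q(t+\sigma_qr_q,x).
\]
For cells of small cubes we set $U_q=U$. In both cases $|\nabla U_q|\leq A'/r_q$, and $|\phi_q*(U_q-U)|\leq\eps+Cs/\eps^2\leq C\eps$ on $\supp\psi_q$. Lemma~\ref{lem:glue} gives a smooth field $\tilde U$ with
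\begin{equation}\label{eq:Utilde}
\Div\tilde U=0,\qquad\Big|\tilde U-\sum_q\psi_qU_q\Big|\leq C\eps,\qquad|\nabla\tilde U|\leq\frac{C_\eps}{r_Q}\ \text{ on each }Q\in\mathcal W.
\end{equation}

We average $H$ over the same range of time shifts. Let $\vartheta=s\sum\psi_qr_q$, summed over the cells of large cubes, so that $|\nabla\vartheta|\leq C\eps^2$. Define
\[
(\tilde E,\tilde F)(t,x)=\int_0^1\big(E-\sigma\nabla_x\vartheta\cdot F,\ (1+\sigma\partial_t\vartheta)F\big)\dd\sigma,
\]
where $\vartheta$ is evaluated at $(t,x)$, and $E,F$ at $(t+\sigma\vartheta,x)$. The divergence of the integrand is $(1+\sigma\partial_t\vartheta)(\Div H)(t+\sigma\vartheta,x)\leq0$. So $\tilde z=(\tilde U,\tilde E,\tilde F)$ is a relaxed solution, and $|\tilde z|\leq C$.

We also have $|\partial_t\tilde E|\leq C_\eps/r_Q$ on each $Q$. At points in $\supp\Psi_{Q'}$ for some small $Q'$, this follows from $|\nabla z|\leq1/r_0$. At all other points $\vartheta\geq sr_Q/(4\Gamma)$, and we write the time derivative of $H$ at $(t+\sigma\vartheta,x)$ as $\vartheta^{-1}\partial_\sigma[H(t+\sigma\vartheta,x)]$ and integrate by parts. Consequently $h_Q=\Psi_Qh(\tilde z)$ satisfies
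\begin{equation}\label{eq:dth}
|\partial_th_Q|\leq C_\eps/r_Q.
\end{equation}

\medskip\noindent\textbf{Step 3: Averages over time slices.}
We claim that
\begin{equation}\label{eq:slice}
\Big|\int_{\T^d}h_Q(t,x)\dd x\Big|\leq C\eps r_Q^d\qquad\text{for all }Q\text{ and all }t.
\end{equation}
Since all faces are transversal to the time slices, each slice of $(1+\eps)q\setminus(1-4\eps)q$ has measure at most $C\eps r_q^d$. At most $C\Gamma^d$ of these sets with $q\subset Q$ meet a given slice, so together they contribute $O(\eps r_Q^d)$. On $(1-4\eps)q$ the function $\vartheta$ is constant and $\tilde U=U_q+O(\eps)$. For small $Q$ the claim therefore follows from \eqref{eq:smallcubes}. For large $Q$ the integral equals, up to $O(\eps r_Q^d)$,
\[
\sum_{q\subset Q}\int_{q(t)}\Big(\frac1s\int_0^sE(t+\sigma r_q,x)\dd\sigma-\cE(W_q)(t+\sigma_qr_q,x)\Big)\dd x.
\]
Replacing $E$ by $\cE(U)$ changes this sum by at most $(sr_q)^{-1}\int_{2Q}f\leq C\lambda\Gamma s^{-1}r_Q^d=C\eps r_Q^d$. Replacing next $\cE(U)$ by $\cE(W_q)$ costs at most $\eps r_q^d$ for each cell meeting the slice, by the choice of the representatives.

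After these replacements, the sum over one block is $J$ times the error of a Riemann sum with $J$ nodes for the mean over $\sigma\in[0,s]$. The integrand, as a function of $\sigma$, has Lipschitz constant at most $CA'r_q^d$. So a block contributes at most $C\eps r_q^d$ per cell. The leftover cells contribute at most $C\eps\Gamma^dr_q^d$ in total. This proves \eqref{eq:slice}.

\medskip\noindent\textbf{Step 4: Spreading the defect.}
Call $Q$ \emph{active} if $\supp\Psi_Q$ meets $\supp\Psi_{Q'}$ for some large $Q'$. If $Q$ is not active, then $\tilde z=z$ on $\supp\Psi_Q$, and $|h_Q|\leq C\eps\Psi_Q$ by \eqref{eq:smallcubes}.

Let $Q$ be active, and let $\Pi_Q\subset\T^d$ be the projection of $2Q$. Let $\beta_Q\in C_c^\infty(\Pi_Q)$ be a product of one-dimensional bump functions of integral one and height at most $C/r_Q$. Integrating in one space variable at a time, we write
\[
h_Q-\beta_Q\int_{\T^d}h_Q\dd x=\diverg_xY_Q,
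\]
where $Y_Q$ is smooth and $Y_Q(t,\cdot)$ is supported in $\Pi_Q$. The map $h_Q(t,\cdot)\mapsto Y_Q(t,\cdot)$ is linear, independent of $t$, and has norm at most $Cr_Q$ on $L^\infty$. Thus $|\partial_tY_Q|\leq C_\eps$ by \eqref{eq:dth}. Both $Y_Q$ and $\beta_Q\int h_Q\dd x$ are supported in $6Q$. With $Y=\sum_{Q\text{ active}}Y_Q$, set
\[
z'=\big(\tilde U,\ \tilde E-\diverg_xY,\ \tilde F+\partial_tY\big).
\]
Then $\A z'=\A\tilde z$ and
\[
h(z')=\sum_{Q\text{ not active}}h_Q+\sum_{Q\text{ active}}\beta_Q\int_{\T^d}h_Q\dd x.
\]
The three pointwise bounds follow from \eqref{eq:Utilde}, \eqref{eq:slice} and (W3). Finally, $z'=z$ outside the cubes $6Q$ with $Q$ active, whose total measure is at most $C|X\setminus G|$.
\end{proof}

A uniformly small defect can be absorbed by a density oscillation.

\begin{lem}\label{lem:density}
Let $c_\gamma\neq0$, and let $z$ be a smooth relaxed solution on $\overline\Omega$ with $\frac\eta2\leq\rho\leq2M$ and $|h(z)|\leq\eps$. If $\eps$ is small, there is a smooth $z'$ with $\A z'=\A z$, $h(z')=0$ and $|z'-z|\leq C\sqrt\eps$. The smallness condition and $C$ depend only on $d,\gamma,\eta,M$.
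\end{lem}

\begin{proof}
After adding $2\eps\operatorname{sign}c_\gamma$ to $E$, we have $0<h(z)/c_\gamma\leq C\eps$. For $0<a\leq\eta/4$ the function
\[
g(\rho,a)=\int_0^1(\rho+a\cos2\pi\sigma)^\gamma\dd\sigma-\rho^\gamma
\]
is comparable to $a^2$ and has $\partial_ag>0$. So $c_\gamma g(\rho,a)=h(z)$ defines a smooth function $a(t,x)\in(0,C\sqrt\eps]$. For a large integer $N$ let $\beta=-(2\pi N)^{-2}a\cos(2\pi Nx_1)$ and
\[
z_N=z+\big(\partial_1^2\beta,\ -\partial_t\partial_1\beta\,\mathbf e_1,\ \partial_t^2\beta\,\mathbf e_1\otimes\mathbf e_1,\ 0,\ 0\big).
\]
Then $\A z_N=\A z$, and
\[
h_N:=h(z_N)=h(z)-c_\gamma\big((\rho+a\cos2\pi Nx_1)^\gamma-\rho^\gamma\big)+O(1/N),
\]
where the time derivative of the remainder is also $O(1/N)$. The main term has mean zero in the fast variable. Hence $h_N$ and $\partial_th_N$ are bounded and tend weakly to zero on $\T^d$, uniformly in $t$.

Let $\bar h_N(t)$ be the spatial mean of $h_N$ and let $Y=\nabla_x\Delta_x^{-1}(h_N-\bar h_N)$. Since $\nabla_x\Delta_x^{-1}$ has an integrable kernel, $\partial_tY\to0$ uniformly. For large $N$ the field $z'=z_N+(0,0,\frac2d\bar h_N\I,-\diverg_xY,\partial_tY)$ has the stated properties.
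\end{proof}

\begin{prop}\label{prop:stepthree}
The measure $\tilde\nu$ is generated by strict subsolutions $z_j$ on $\overline\Omega$ such that $\sup\dist(U_j,\cC^U)\to0$, $|u_j|\leq M+1$ and
\begin{equation}\label{eq:initialenergy}
\limsup_{j\to\infty}\int_{\T^d}E_j(0,x)\dd x\leq\operatorname*{ess\,sup}_{0<t<T}\int_{\T^d}\langle\nu_{(t,x)},e\rangle\dd x.
\end{equation}
If $c_\gamma=0$, then $\cV(z_j)\leq L_0+1$. Otherwise $(\cV(z_j)-L_0-1)_+\to0$ in $L^q(\Omega)$ for all $q<\infty$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$, with $\delta\leq\eta$ if $c_\gamma\neq0$, and let $\cC_\delta=\{z\in\cC:\rho\geq\delta\}+\delta z_*$. By Lemma~\ref{lem:hull} and compactness, there is $\eps_0\in(0,\delta)$ with two properties. If $U$ is within $\eps_0$ of the projection of $\cC_\delta$, then $\rho\geq\frac\delta2$, $R\geq\frac\delta2\I$ and $|u|\leq M+1$. If $z$ itself is within $\eps_0$ of $\cC_\delta$, then also $\cV(z)\leq L_0+1$.

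Let $\eps>0$ be small compared with $\eps_0^2$. Take the fields of Proposition~\ref{prop:stepone} on $[\frac\eps2,T-\frac\eps2]\times\T^d$. If $c_\gamma\neq0$, modify them by Proposition~\ref{prop:steptwo} with this $\eps$ and $I'=[\eps,T-\eps]$, and call the set where they change \emph{exceptional}. The total energy of a smooth relaxed solution is non-increasing. Its value at $t=2\eps$ is therefore at most its mean over $(\eps,2\eps)$, and the limit of this mean as $j\to\infty$ is at most the right side of \eqref{eq:initialenergy}.

With $\kappa=1-3\eps/T$, we pass to
\[
(\rho,\ \kappa m,\ \kappa^2S,\ \kappa^2E,\ \kappa^3F)(2\eps+\kappa t,x),
\]
which is a $V$-valued relaxed solution $z$ on $\overline\Omega$ with $|h(z)|\leq C\eps$. If $c_\gamma=0$, we replace it by $(1-\delta)z+\delta\Theta(1,0)+\delta z_*$. If $c_\gamma\neq0$, we apply Lemma~\ref{lem:density} and then add $\delta z_*$.

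For large $j$ the resulting field has $h=0$, and its $U$-part is everywhere within $C\sqrt\eps\leq\eps_0$ of the projection of $\cC_\delta$. It is therefore a strict subsolution. Outside the rescaled exceptional set, the whole field is within $\eps_0$ of $\cC_\delta$, so $\cV\leq L_0+1$ there. On that set $\cV$ is bounded independently of $j$, and the measure of the set tends to zero. Hence $\|(\cV-L_0-1)_+\|_{L^{1/\delta}}\leq\delta$ for large $j$.

Apart from the change of the time variable, which tends to the identity, the last modifications are of size $O(\delta)$. This holds everywhere for $U$ and $E$, and outside the exceptional set for $F$. A diagonal sequence with $\delta\to0$ completes the proof.
\end{proof}

The last step turns strict subsolutions into solutions. For a field $w$ on $\Omega$ we write $\|w\|_*=\sup\{\int_\Omega w\cdot\psi:\|\psi\|_{C^1(\overline\Omega)}\leq1\}$.

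\begin{prop}\label{prop:nash}
There are $\alpha,C>0$, depending only on $d$, with the following property. Let $z$ be a smooth field on $\overline\Omega$ with strict values, and let $\eps>0$. Then there is $u'\in C^\alpha(\overline\Omega)$ such that $z'=\Theta(\rho,\rho u')$ satisfies
\[
\A z'=\A z,\qquad|u'-u|\leq C\,\cV(z)\ \text{ on }\overline\Omega,\qquad\|z'-z\|_*\leq\eps,
\]
and
\begin{equation}\label{eq:Ltwo}
\int_\Omega\rho|u'-u|^2\leq\int_\Omega\tr R+\eps.
\end{equation}
\end{prop}

The proof rests on two lemmas. All perturbations take values in
\[
V'=\{z:\ \rho=0,\ E=\tfrac12\tr S\},
\]
so they change neither $\rho$ nor $h$. In the two lemmas $\Lambda\geq2+T$, and all constants $C$, including those in exponents, depend only on $d$.

\begin{lem}\label{lem:wave}
Let $c_1,c_2,c_3\colon\overline\Omega\to V'$ and $\varsigma\colon\overline\Omega\to\R$ have $C^1$ norms at most $\Lambda$. Suppose that for each $y\in\overline\Omega$ there is $\zeta(y)=(\tau,\xi)$ with $|\xi|=1$, $|\tau|\leq\Lambda$ and $\mathbb A(\zeta(y))c_p(y)=0$ for $p=1,2,3$. Then there are a smooth function $\theta$ and a smooth $\A$-free field $w\colon\overline\Omega\to V'$ such that
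\begin{gather*}
|\theta|\leq C(1+|\varsigma|),\qquad\big|w-c_1\theta-c_2(\theta^2-1)-c_3(\theta^3-\varsigma)\big|\leq\Lambda^{-1},\\
\|w\|_*\leq\Lambda^{-1},\qquad\|\theta\|_{C^1}+\|w\|_{C^1}\leq\Lambda^C.
\end{gather*}
\end{lem}

\begin{proof}
Let $1/r$ be a large even integer and $\lambda=r^{-2}$. Choose smooth $\chi_i\geq0$ with $\sum\chi_i^2=1$ and $|\nabla^k\chi_i|\leq C_kr^{-k}$, supported in the open axis-parallel cubes of side $2r$ centered at the points of $r\Z^n$. The parities of the center define a color $\operatorname{col}(i)\in\{0,\dots,2^n-1\}$, and distinct overlapping cubes have distinct colors. The function $\Sigma=\sum\chi_i^3$ satisfies $2^{-n/2}\leq\Sigma\leq1$. From now on we keep only those $i$ for which there is a point $y_i\in\supp\chi_i\cap\overline\Omega$, and we put $\zeta_i=\zeta(y_i)$.

The trigonometric polynomial $g_D(\sigma)=\sqrt{2/D}\sum_{k=1}^D\cos k\sigma$, $D\geq2$, has mean $0$ and mean square $1$, and $|g_D|\leq\sqrt{2D}$. The mean of $g_D^3$ is
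\[
\kappa_D=\frac{3\sqrt2}4\,\frac{D-1}{\sqrt D}\geq\frac{\sqrt D}2.
\]
Let $D_i=\lceil2^{n+8}(1+\varsigma(y_i)^2)\rceil$ and $D=\max D_i\leq\Lambda^C$. Then $b_i=\big(\varsigma(y_i)/(\kappa_{D_i}\Sigma)\big)^{1/3}$ is smooth and $|b_i|\leq\frac12$. As a function of $\sigma$, the profile
\[
\theta_i(y,\sigma)=b_i(y)g_{D_i}(\sigma)+\sqrt{2(1-b_i(y)^2)}\cos3D\sigma
\]
has first three moments $0$, $1$ and $\varsigma(y_i)/\Sigma(y)$. With $N_i=(18D)^{\operatorname{col}(i)}$, define
\[
\theta(y)=\sum_i\chi_i(y)\,\theta_i\big(y,\lambda N_i\zeta_i\cdot(y-y_i)\big).
\]
If $r\leq\Lambda^{-1}$, then $|\theta|\leq C(1+|\varsigma|)$.

Expand $\theta^p$, $p=1,2,3$, into terms $A(y)e^{\mathrm i\lambda\zeta\cdot y}$, using local coordinates on the support of $A$. Here $\zeta=\sum n_iN_i\zeta_i$ involves at most three overlapping cubes, and $\sum|n_i|\leq9D$. At most $\Lambda^C$ terms are present near any point, and $|\nabla^kA|\leq C_k\Lambda^Cr^{-k}$.

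The terms in which all $n_i$ vanish add up to the moments of $\theta$ computed as if the phases were independent. These are $0$, $1$ and $\sum\chi_i^3\varsigma(y_i)/\Sigma=\varsigma+O(\Lambda r)$. In any other term, let $N$ be the largest $N_i$ with $n_i\neq0$. Then $\zeta=(\tau,\xi)$ satisfies
\[
|\xi|\geq N-9D\cdot\frac N{18D}\geq\frac12,\qquad|\zeta|\leq\Lambda^C.
\]
Solving successively for $m$, $S$ and $F$ shows that $\mathbb A(\zeta)|_{V'}$ has a right inverse of norm at most $\Lambda^C$. Let $P$ and $\B$ be given by \eqref{eq:potential} for the restriction of $\A$ to $V'$. Then $P(\zeta)\geq\Lambda^{-C}$. Let $c$ be the value of $c_p$ at one of the points $y_i$ involved in the term. We have $|\mathbb A(\zeta)c|\leq\Lambda^Cr$, so $c$ is within $\Lambda^Cr$ of its projection onto $V'\cap\ker\mathbb A(\zeta)$. Therefore, on $\overline\Omega$,
\[
\Big|\B\Big(\frac{Ae^{\mathrm i\lambda\zeta\cdot y}}{P(\mathrm i\lambda\zeta)}\,c\Big)-Ae^{\mathrm i\lambda\zeta\cdot y}c_p\Big|\leq\Lambda^C\Big(r+\frac1{\lambda r}\Big)=2\Lambda^Cr.
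\]

Let $\Xi$ be the real part of the sum of these potentials over all oscillating terms and all $p$, and put $w=\B\Xi$. The approximation error is at most $\Lambda^Cr$. Since $|\nabla^k\Xi|\leq\Lambda^C\lambda^{k-l}$ for $k\leq l+1$, one integration by parts gives $\|w\|_*\leq\Lambda^C/\lambda$. Also $\|\theta\|_{C^1}+\|w\|_{C^1}\leq\Lambda^C\lambda$. It remains to take $1/r$ comparable to a sufficiently large power of $\Lambda$.
\end{proof}

\begin{lem}\label{lem:stage}
Let $z$ be a smooth field on $\overline\Omega$ with strict values and $R\geq2\Lambda^{-1}\I$. Assume that $z$, $1/\rho$ and $\frac\gamma{\gamma-1}\rho^\gamma$ have $C^1$ norms at most $\Lambda$. Then there is a smooth $z'$ such that $z'-z$ is $\A$-free and $V'$-valued, and
\[
|R'-\Lambda^{-1}\I|+|\varphi'|\leq\Lambda^{-2},\quad|u'-u|\leq C\,\cV(z),\quad\|z'-z\|_*\leq\Lambda^{-1},\quad\|z'\|_{C^1}\leq\Lambda^{C_*},
\]
where $C_*\geq3$ depends only on $d$.
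\end{lem}

\begin{proof}
\textbf{Step 1: Decomposition.}
Let $g_1,\dots,g_J$ list the nonzero vectors $(\mathbf e_k\pm\mathbf e_{k'})/(2\sqrt d)$, over all ordered pairs $(k,k')$ and both signs. The matrices $g_i\otimes g_i$ add up to $\I$ and span the symmetric matrices. By compactness, $\sum_i(g_i\cdot\xi)^2(g_i\cdot\xi')^2\geq c>0$ for all unit vectors $\xi,\xi'$. Put $\delta=\Lambda^{-1}$ and
\[
B=\frac{R-\delta\I}\rho,\qquad a_i=B^{1/2}g_i,\qquad G=\sum_i|a_i|^2g_i\otimes g_i,\qquad\beta_i=\frac{2|a_i|^2}\rho\,g_i\cdot G^{-1}B^{-1/2}\varphi.
\]
Diagonalizing $B$ shows that $G\geq c(\tr B)\I$. Since $\frac12R\leq\rho B\leq R$, we obtain
\begin{equation}\label{eq:decomposition}
R=\delta\I+\rho\sum_ia_i\otimes a_i,\qquad\varphi=\frac\rho2\sum_i\beta_ia_i,\qquad|a_i|+\frac{|\beta_i|}{|a_i|}\leq C\,\cV(z).
\end{equation}
The functions $u$, $a_i$, $1/|a_i|$ and $\beta_i$ have $C^1$ norms at most $\Lambda^C$. We can now write
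\[
z=\Theta_\delta(u)+\sum_{i=1}^JZ(u;a_i,\beta_i),
\]
where
\begin{align*}
\Theta_\delta(u)&=\Theta(\rho,\rho u)+\delta\big(0,\ 0,\ \I,\ \tfrac d2,\ (1+\tfrac d2)u\big),\\
Z(u;a,\beta)&=\rho\big(0,\ 0,\ a\otimes a,\ \tfrac12|a|^2,\ (a\cdot u)a+\tfrac12|a|^2u+\tfrac12\beta a\big).
\end{align*}

\medskip\noindent\textbf{Step 2: Removing one term.}
Write $a=a_1$ and $\varsigma=\beta_1/|a|^2$. For a scalar function $\theta$ consider
\[
z^{(1)}=\Theta_\delta(u+\theta a)+\sum_{i=2}^JZ\big(u+\theta a;\ a_i,\ \beta_i-2\theta\,a\cdot a_i\big).
\]
The change in $\beta_i$ cancels the flux $\rho\theta(a\cdot a_i)a_i$, which need not be parallel to $a$. Expanding in $\theta$ gives
\[
z^{(1)}-z=c_1\theta+c_2(\theta^2-1)+c_3(\theta^3-\varsigma),
\]
with
\begin{gather*}
c_1=\big(0,\ \rho a,\ \rho(u\otimes a+a\otimes u),\ \rho u\cdot a,\ \rho(u\cdot a)u+\iota a\big),\\
c_2=Z(u;a,0),\qquad c_3=\big(0,0,0,0,\tfrac\rho2|a|^2a\big),
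\end{gather*}
and $\iota=\frac\rho2|u|^2+\frac\gamma{\gamma-1}\rho^\gamma+(1+\frac d2)\delta+\frac\rho2\sum_{i\geq2}|a_i|^2$. These three vectors lie in $V'$. They are annihilated by $\mathbb A(-u\cdot\xi,\xi)$ for any unit vector $\xi\perp a$, and such a vector exists because $d\geq2$.

Apply Lemma~\ref{lem:wave} with parameter $\Lambda^{C_1}$, where $C_1$ is large. We obtain $\theta$ and an $\A$-free field $w_1$ with $|z+w_1-z^{(1)}|\leq\Lambda^{-C_1}$. By \eqref{eq:decomposition}, $|\theta a|\leq C\,\cV(z)$, and each $|\beta_i|/|a_i|$ grows by at most $2|\theta a|$. So $z^{(1)}$ has the same form as $z$, with one term fewer. Its coefficients satisfy the inequality in \eqref{eq:decomposition} with a larger constant that is independent of $C_1$. Their $C^1$ norms are bounded by a power of $\Lambda$.

\medskip\noindent\textbf{Step 3: Conclusion.}
Apply Step 2 a total of $J$ times, with exponents $C_1<\dots<C_J$ chosen successively, and put $z'=z+w_1+\dots+w_J$. We arrive at a velocity $u^*$ with
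\[
|u^*-u|\leq C\,\cV(z),\qquad|z'-\Theta_\delta(u^*)|\leq J\Lambda^{-C_1},\qquad\|z'-z\|_*\leq J\Lambda^{-C_1}.
\]
The first bound gives $|u^*|\leq\Lambda^C$ with $C$ independent of $C_1$. For $C_1$ large, therefore, $|u'-u^*|+|R'-\delta\I|+|\varphi'|\leq\Lambda^{-2}$. Since $\cV(z)\geq\Lambda^{-1}$, all assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nash}]
Choose $\Lambda_0$ so large that Lemma~\ref{lem:stage} applies to $z_0=z$, and set $\Lambda_{k+1}=\Lambda_k^{C_*}$. Let $z_{k+1}$ be obtained from $z_k$ by the lemma with $\Lambda=\Lambda_k$. The iteration can be continued because $R_{k+1}\geq\frac12\Lambda_k^{-1}\I\geq2\Lambda_{k+1}^{-1}\I$.

We have $\cV(z_{k+1})\leq C_\rho\Lambda_k^{-1/2}$, where $C_\rho$ depends only on $d$ and the upper and lower bounds of $\rho$. Hence
\[
\|m_{k+2}-m_{k+1}\|_{C^0}\leq C_\rho\Lambda_k^{-1/2},\qquad\|m_{k+2}-m_{k+1}\|_{C^1}\leq2\Lambda_k^{C_*^2}.
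\]
By interpolation, $m_k$ converges in $C^\alpha$ for $\alpha=1/(4C_*^2)$. Call the limit $\rho u'$. Since $R_k,\varphi_k\to0$ and $h(z_k)=0$, the fields $z_k$ converge uniformly to $z'=\Theta(\rho,\rho u')$. Thus $\A z'=\A z$, and
\[
|u'-u|\leq C\,\cV(z)+C_\rho\Lambda_0^{-1/2},\qquad\|z'-z\|_*\leq2\Lambda_0^{-1}.
\]
As $\min\cV(z)>0$, these are the asserted bounds when $\Lambda_0$ is large. After increasing $\Lambda_0$ further, \eqref{eq:Ltwo} follows from the identity
\[
\rho|u'-u|^2=\tr R+\tr(S'-S)-2u\cdot(m'-m).\qedhere
\]
\end{proof}

\begin{proof}[Proof that (ii) implies (iii), and of Theorem~\ref{theo:data}]
Apply Proposition~\ref{prop:nash} with $\eps=1/j$ to the subsolutions $z_j$ of Proposition~\ref{prop:stepthree}. This gives entropy solutions $(\rho_j,m_j')=(\rho_j,\rho_ju_j')$ of the stated regularity. The density bounds hold for large $j$. Since $|u_j'|\leq M+1+C\,\cV(z_j)$, we obtain \eqref{eq:uniform} or \eqref{eq:almost}, respectively, with $L=M+1+C(L_0+1)$.

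The function $\tr R$ of $U$ extends continuously to $\{|m|\leq(M+1)\rho\}$ and vanishes on the support of $\tilde\nu$. Hence $\int_\Omega\tr R_j\to0$, and \eqref{eq:Ltwo} gives $m_j'-m_j\to0$ in $L^2(\Omega)$. So $(\rho_j,m_j')$ generates $\nu$, which proves (iii).

We turn to the initial values $(\rho_j^0,m_j^0)$ of these solutions. The integral $\int_{\T^d}(E_j'-E_j)\dd x$ does not depend on $t$, and it tends to zero because $\|z_j'-z_j\|_*\to0$. Thus \eqref{eq:initialenergy} also holds with $e(\rho_j^0,m_j^0)$ in place of $E_j(0,\cdot)$. In particular the initial values are bounded in $L^2$. Passing to the limit in \eqref{eq:data} for the solutions shows that they converge weakly to $(\rho_0,m_0)$.

If $\nu$ is admissible, then $\limsup\int e(\rho_j^0,m_j^0)\leq\int e(\rho_0,m_0)$. The internal and the kinetic energy are both weakly lower semicontinuous, so both converge. Convergence of the first gives $\rho_j^0\to\rho_0$ in $L^\gamma$, and hence in $L^2$. Write $m_0=\rho_0u_0$ with $|u_0|\leq M$. Convergence of the second gives
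\[
\int_{\T^d}\frac{|m_j^0-\rho_j^0u_0|^2}{\rho_j^0}=\int_{\T^d}\Big(\frac{|m_j^0|^2}{\rho_j^0}-2m_j^0\cdot u_0+\rho_j^0|u_0|^2\Big)\to0.
\]
Therefore $m_j^0\to m_0$ in $L^2(\T^d)$.
\end{proof}

\begin{rem}
Each step of the construction preserves the equation $\Div H=0$. So if $\nu$ satisfies the local energy balance with equality, the generating solutions do as well.
\end{rem}

\section{The case of two Dirac measures}\label{sect:dirac}

Measures with two atoms are the main examples in \cite{CFKW17,GW20,GW21}. For them our criterion becomes explicit.

\begin{theo}\label{theo:dirac}
Let $\gamma>1$ and $\lambda\in(0,1)$, and let $(\rho_1,m_1)$ and $(\rho_2,m_2)$ be entropy solutions with values in $K_{\eta,M}$, where $\eta>0$. Then
\[
\nu=\lambda\delta_{(\rho_1,m_1)}+(1-\lambda)\delta_{(\rho_2,m_2)}
\]
satisfies the equivalent conditions (i)--(iii) if and only if $\rho_1=\rho_2$ a.e.\ in $\Omega$.
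\end{theo}

\begin{proof}
Clearly $\nu$ is a measure-valued entropy solution. Fix a point of $\Omega$, let $z_i=\Theta(\rho_i,m_i)$ there, and let $\mu$ be the translate of $\lambda\delta_{z_1}+(1-\lambda)\delta_{z_2}$ with barycenter zero. We first recall why \eqref{eq:jensen} holds at this point if and only if
\begin{equation}\label{eq:cone}
\mathbb A(\zeta)(z_2-z_1)=0\quad\text{for some }\zeta\neq0;
\end{equation}
this is the usual two-state rigidity, cf.\ \cite{CFKW17,DPR18}. If \eqref{eq:cone} holds, fine layers normal to $\zeta$ generate $\mu$, and Theorem~\ref{theo:FM} gives \eqref{eq:jensen}.

Conversely, assume \eqref{eq:jensen}. By Theorem~\ref{theo:FM}, Lemma~\ref{lem:cutoff} and Theorem~\ref{theo:truncation}, the constant Young measure $\mu$ is generated on $\Omega$ by $\A$-free fields $w_j$ with supports in a fixed compact subset of $X$ and with $\dist(w_j,\R(z_2-z_1))\to0$ uniformly. If \eqref{eq:cone} fails, Plancherel's theorem gives $\|w_j\|_{L^2}\leq C\|\dist(w_j,\R(z_2-z_1))\|_{L^2}\to0$. Then $z_1=z_2$, a contradiction.

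It remains to show that \eqref{eq:cone} is equivalent to $\rho_1=\rho_2$. If the densities agree, take a unit vector $\xi\perp u_2-u_1$ and $\tau=-u_1\cdot\xi$. Now assume \eqref{eq:cone}. If $\xi=0$, then $\rho_1=\rho_2$, so let $|\xi|=1$. Write $[\,\cdot\,]$ for differences, $p=\rho^\gamma$ and $v=1/\rho$. The mass flux $\mathfrak j=\rho_i(\tau+u_i\cdot\xi)$ does not depend on $i$, and
\[
\mathfrak j[u]+[p]\xi=0,\qquad\mathfrak j\Big[\frac{|u|^2}2+\frac{v^{1-\gamma}}{\gamma-1}\Big]+[p\,u\cdot\xi]=0.
\]
If $\mathfrak j=0$, then $[p]=0$. Otherwise we eliminate $u$, using $[u\cdot\xi]=\mathfrak j[v]$, and obtain the Hugoniot relation
\[
\int_{v_1}^{v_2}v^{-\gamma}\dd v=\frac{v_1^{-\gamma}+v_2^{-\gamma}}2\,(v_2-v_1).
\]
Since $v^{-\gamma}$ is strictly convex, this forces $v_1=v_2$.
\end{proof}

\begin{example}\label{ex:shock}
Take constants $0<\rho_1<\rho_2$ and $m_1=m_2=\mathfrak j\,\mathbf e_1$, where $\mathfrak j^2(1/\rho_1-1/\rho_2)=\rho_2^\gamma-\rho_1^\gamma$. Every function of $x_1$ taking only these two states as values is a stationary weak solution. Hence $\nu=\frac12\delta_{(\rho_1,m_1)}+\frac12\delta_{(\rho_2,m_2)}$ is generated by uniformly bounded weak solutions of constant total energy, namely by layers of period $1/N$. Being constant, $\nu$ is a measure-valued entropy solution. By Theorems~\ref{theo:dirac} and~\ref{theo:necessary}, however, it is generated neither by entropy solutions with bounded density and velocity nor by a bounded vanishing viscosity sequence.

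The same measure \emph{is} generated by entropy solutions whose lifts are merely bounded in $L^1$. To see this, mollify the $U$-part of the $N$th layered solution so that it changes only on a set of measure at most $1/N$. Add $\I/N$ to $S$, and put $E=\cE(U)$ and $F=0$. This is a stationary strict subsolution with $R\geq\I/N$, $\int_\Omega\tr R\leq C/N$ and $\cV\leq CN$. Proposition~\ref{prop:nash} gives entropy solutions with $|u'-u|\leq CN$ and $\int_\Omega|u'-u|^2\leq C/N$. They generate $\nu$, and their velocities are bounded in $L^3(\Omega)$. By contrast, a bound in $L^q$ with $q>3$, together with the bound on the density, would imply (i).
\end{example}

\section{Necessary Conditions}\label{sect:necessary}

The following result extends the necessary conditions of \cite{CFKW17} and \cite[Section 7]{GW21} to the energy and its flux. With $r_j=0$ it shows that (i) implies (ii), which completes the proofs of Theorems~\ref{theo:mono} and~\ref{theo:general}.

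\begin{theo}\label{theo:necessary}
Let $\gamma>1$, and let $\nu$ be supported in $K_{0,M}$ and generated without concentrations by $(\rho_j,m_j)$. Suppose that $\Theta(\rho_j,m_j)-r_j$ is a relaxed solution for some $r_j\to0$ in $L^2_{\mathrm{loc}}(\Omega)$. Then $\nu$ satisfies (ii).
\end{theo}

\begin{proof}
The fields $z_j=\Theta(\rho_j,m_j)$ converge weakly in $L^1$ to $\bar z$, so $\bar z$ is a relaxed solution. The only nonzero component of $\A(z_j-r_j)$ is a non-positive measure. These measures converge as distributions and are therefore locally bounded. Hence Lemma~\ref{lem:cutoff} applies to $w_j=z_j-\bar z$ on $\Omega_0$. Choose $\psi=1$ on a box $O\Subset\Omega_0$. The resulting $\A$-free fields are equi-integrable, and on $O$ they generate the translate of $\tilde\nu$ by $-\bar z$. Theorem~\ref{theo:FM} yields \eqref{eq:jensen} a.e.\ in $O$, and $O$ was arbitrary.
\end{proof}

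\begin{proof}[Proof of Corollary~\ref{cor:viscosity}]
Testing \eqref{eq:viscous} with functions of $t$ alone shows that $\sqrt{\mu_j}\,\mathbb S_j$ is bounded in $L^2_{\mathrm{loc}}(\Omega)$. So Theorem~\ref{theo:necessary} applies with $r_j=\mu_j(0,0,\mathbb S_j,0,\mathbb S_ju_j)$. Thus (ii) holds, and with it (iii).
\end{proof}

\begin{rem}
For $\gamma\neq1+\frac2d$ we have not proved the uniform velocity bound \eqref{eq:uniform}, and we have not treated vacuum. The bound is lost only in Proposition~\ref{prop:steptwo}, where the added energy flux is confined to a set of arbitrarily small measure but is not controlled by $R$. For all $\gamma$, we leave open whether the generating entropy solutions can be given exactly the initial data of $\nu$ when continuity is not required, and whether every measure satisfying (ii) is a vanishing viscosity limit.
\end{rem}

\end{document}
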